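\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OP}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\End}{\mathcal{E}nd}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title[Four families of double quadrics]{The four families of nodal double quadrics with Artin--Mumford obstructions to rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

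\begin{document}

\begin{abstract}
Let $M$ be a double cover of a smooth quadric threefold branched along a nodal quartic section. We prove that if the third integral cohomology of a resolution of $M$ has torsion, then $M$ belongs to one of four explicit irreducible families. For $\QQ$-factorial $M$ the converse also holds. Three of the families appear in the classification by Kuznetsova and account for the $2$-torsion. The fourth is missing from that classification. It is built from the spinor tenfold, and its general member has $27$ nodes, no even sets of nodes, and torsion group $\ZZ/3$.
\end{abstract}

\maketitle

\section{Introduction}

For a complex projective threefold $M$ with a resolution $\widetilde M$, denote by $T(M)$ the torsion subgroup of $H^3(\widetilde M,\ZZ)$. This group vanishes when $M$ is stably rational. Artin and Mumford \cite{AM} found nodal quartic double solids with $T(M)\neq0$, and one says that such a threefold has an \emph{Artin--Mumford obstruction to rationality}. Endrass \cite{En} related this obstruction for double solids to even sets of nodes on the branch surface.

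Let $Q\subset\p^4$ be a smooth quadric, let $B\in|\OP_Q(4)|$ be a nodal surface, and let $M$ be the double cover of $Q$ branched along $B$. Three constructions with $T(M)\ne0$ are given by Kuznetsova \cite{Kz}; the last one goes back to \cite{PS}. In each of them $B$ is the discriminant of a section of $(S^2\mathcal E)(k)$, where, with $\mathcal S$ the spinor bundle,
\[
\text{(E2) } \mathcal E=\OP_Q(-1)\oplus\mathcal S(-1),\ k=4;\qquad
\text{(E3) } \mathcal E=\mathcal S(-1)^{\oplus2},\ k=4;\qquad
\text{(O2) } \mathcal E=\OP_Q(-2)^{\oplus4},\ k=5.
\]
The main result of \cite{Kz} asserts that there are no other cases. Its proof starts by reducing the problem to even sets of nodes. However, \cite[Lemma 1.2]{En}, on which this reduction rests, concerns only the $2$-torsion of $T(M)$. We classify the obstructions at all primes, and find that exactly one family has to be added.

\begin{example}\label{ex:T}
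For $a,b\in\CC^4$ and $c,c'\in\CC^3$ put
\begin{gather*}
[a,b]=a_0b_3-3a_1b_2+3a_2b_1-a_3b_0,\qquad \langle c,c'\rangle=c_1c_1'-2c_0c_2'-2c_2c_0',\\
a\circ b=(a_0b_2-2a_1b_1+a_2b_0,\ a_0b_3-a_1b_2-a_2b_1+a_3b_0,\ a_1b_3-2a_2b_2+a_3b_1).
\end{gather*}
For a $4\times4$ matrix $g$ with rows $g_0,\dots,g_3$ put
\begin{gather*}
h_0=g_0\circ g_2-g_1\circ g_1,\qquad h_1=g_0\circ g_3-g_1\circ g_2,\qquad h_2=g_1\circ g_3-g_2\circ g_2,\\
\Theta(g)=3\langle h_1,h_1\rangle-12\langle h_0,h_2\rangle-\big([g_0,g_3]-3[g_1,g_2]\big)^2 .
\end{gather*}
Let $\mathbb S\subset\p^{15}$ be the closure of the set of matrices such that
\begin{equation}\label{eq:spinor}
[g_0,g_1]=[g_0,g_2]=[g_1,g_3]=[g_2,g_3]=0,\qquad [g_0,g_3]=-3[g_1,g_2]\ne0 .
\end{equation}
This is the spinor tenfold, see Section \ref{sec:spinor}. Let $\mathcal P$ be the variety of injective linear maps $g\colon\CC^5\to\CC^{16}$ such that the preimage of $\mathbb S$ in $\p^4$ is $Q$. The fourth construction is
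\[
\text{(T)}\qquad B=\{x\in Q\mid \Theta(g(x))=0\},\qquad g\in\mathcal P .
\]
\end{example}

By the \emph{family} (E2), (E3), (O2) or (T) we mean the set of nodal surfaces in the Zariski closure of the set of surfaces given by that construction.

In place of even sets we use \emph{$m$-divisible} sets of nodes, which are the supports of relations modulo $m$ among the vanishing cycles of $M$. A set of nodes is \emph{independent} if its vanishing cycles satisfy no relation over $\ZZ$; see Definition \ref{def:div}.

\begin{theorem}\label{thm:sets}
Let $\ell$ be a prime and let $w$ be an independent $\ell$-divisible set of nodes on a nodal surface $B\in|\OP_Q(4)|$. Then $\ell$, $|w|$ and a family containing $B$ are given by one of the columns of the following table.
\[
\begin{array}{c|cccc}
\text{family}&\textup{(E2)}&\textup{(E3)}&\textup{(O2)}&\textup{(T)}\\ \hline
\ell&2&2&2&3\\
|w|&20&24&20&27
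\end{array}
\]
Each family is irreducible, and the singular locus of its general member is an independent $\ell$-divisible set of the indicated size. The family \textup{(T)} has codimension $27$ in $|\OP_Q(4)|$.
\end{theorem}

For odd $\ell$ we work with a pencil of K3 surfaces in $M$ rather than with sheaves on $B$. We first evaluate quasi-pullbacks of the Borcherds form on this pencil. This excludes $\ell\geqslant5$ and gives $|w|=27$ for $\ell=3$. The use of these forms for complete families of K3 surfaces is due to \cite{BKPS}, see also \cite{MP}, and the device of choosing lattice embeddings with few roots comes from \cite{GHS}.

Next we glue rigid twisted bundles of rank $3$ on the members of the pencil and control the result along the base curve. This is modelled on the construction of untwisted Mukai bundles in \cite{BKM}. We obtain four $3\times3$ matrices satisfying one quadratic relation, and they determine the equation of $B$. (For Brauer classes on moduli spaces of tuples of matrices in general, see \cite{RS}.) For $\ell=2$ we use the description of minimal even sets from \cite{Kz}.

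The classification of obstructions follows.

\begin{corollary}\label{cor:main}
Let $M$ be the double cover of $Q$ branched along a nodal surface $B\in|\OP_Q(4)|$.
\begin{enumerate}
\item The order of $T(M)$ has no prime factors other than $2$ and $3$. If it is even, then $B$ lies in \textup{(E2)}, \textup{(E3)} or \textup{(O2)}. If it is divisible by $3$, then $B$ lies in \textup{(T)}.
\item If $M$ is $\QQ$-factorial, then $T(M)\neq0$ if and only if $B$ lies in one of the four families.
\item For a general member of each family $M$ is $\QQ$-factorial. The group $T(M)$ is then $\ZZ/2$ in the first three cases and $\ZZ/3$ in the case \textup{(T)}. No family is contained in another.
\end{enumerate}
\end{corollary}

So the closure of the locus of nodal double quadrics with an Artin--Mumford obstruction has exactly four irreducible components. The classification in \cite{Kz} is correct for the $2$-primary part of $T(M)$, but a general member of (T) is a counterexample to it as stated.

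\medskip
Section \ref{sec:prelim} contains the facts we need on divisible sets and on the spinor tenfold. In Section \ref{sec:number} we count the nodes in a divisible set. In Section \ref{sec:27} we find the equation of a surface with a $3$-divisible set of $27$ nodes, and in Section \ref{sec:exist} we show that such surfaces exist. Theorem \ref{thm:sets} and Corollary \ref{cor:main} are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Divisible sets of nodes}
Write $B=\{f=0\}$ and $M=\{y^2=f\}$. Let $\iota$ be the covering involution and $H$ the hyperplane class. Let $\Sigma$ be the set of nodes, $n=|\Sigma|$, and $M^\circ=M\setminus\Sigma$. A tilde denotes the blow-up of $\Sigma$. The exceptional divisors of $\widetilde M$ are $E_p\cong\p^1\times\p^1$, and $\iota$ exchanges their two rulings. Put $E=\sum E_p$. A set of nodes is \emph{$0$-even}, respectively \emph{$\frac12$-even}, if the sum of its exceptional curves is congruent to $0$, respectively to $H$, modulo $2\operatorname{Pic}\widetilde B$. In both cases we call it \emph{even}.

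Let $M'$ be a smooth double quadric close to $M$, and let $\delta_p\in H^3(M',\ZZ)\cong\ZZ^{60}$ be the class of the vanishing sphere of $p\in\Sigma$. The complement of these spheres is diffeomorphic to $M^\circ$. Hence for $R=\ZZ$ or $\ZZ/m$ there is an exact sequence
\begin{equation}\label{eq:top}
0\to R\cdot H\to H^2(M^\circ,R)\to R^\Sigma\xrightarrow{\ \delta\otimes R\ }H^3(M',R)\to H^3(M^\circ,R)\to0 .
\end{equation}
Here $\delta(a)=\sum a_p\delta_p$, and the map to $R^\Sigma$ is the restriction to the links of the nodes.

\begin{defin}\label{def:div}
Let $m\geqslant2$. A set $w\subset\Sigma$ is \emph{$m$-divisible} if it is the support of an element of order $m$ in $\ker(\delta\otimes\ZZ/m)$. It is \emph{independent} if $\delta$ is injective on $\ZZ^w$.
\end{defin}

\begin{lemma}\label{lem:top}
The following assertions hold.
\begin{enumerate}
\item $T(M)$ is isomorphic to the torsion of $\operatorname{coker}\delta$. If $\Sigma$ is independent, then $T(M)\cong\ker(\delta\otimes\QQ/\ZZ)$.
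\item One has $\rk\ker\delta=\rk\operatorname{Cl}(M)-1=h^1(Q,\mathcal I_\Sigma(3))$. So $\Sigma$ is independent if and only if $M$ is $\QQ$-factorial, and then $n\leqslant h^0(\OP_Q(3))=30$.
\item The $2$-divisible sets are exactly the non-empty even sets.
\item If a prime $\ell$ divides $|T(M)|$, then $B$ has an independent $\ell$-divisible set.
\end{enumerate}
\end{lemma}

\begin{proof}
The exact sequence $0\to H_2(M^\circ,\ZZ)\to H_2(\widetilde M,\ZZ)\to\ZZ^\Sigma$ shows that $H^3(M^\circ,\ZZ)$ and $H^3(\widetilde M,\ZZ)$ have isomorphic torsion. With \eqref{eq:top} this gives (1). Assertion (2) follows from \eqref{eq:top} and the defect formula of \cite{Cy}.

By the proof of \cite[Lemma 1.2]{En}, the push-forward maps $H^2(\widetilde M,\ZZ/2)$ onto the kernel of $H^2(\widetilde Q,\ZZ/2)\to H^2(\widetilde B,\ZZ/2)$, which is the group of even sets. A node $p$ belongs to the even set of a class exactly when the sum of its degrees on the two rulings of $E_p$ is odd, that is, when the class is non-zero on the link of $p$. Every class in $H^2(M^\circ,\ZZ/2)$ extends to $\widetilde M$, so we get (3).

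In (4) some element of $\ker(\delta\otimes\ZZ/\ell)$ does not lift to $\ker\delta$. Choose one with minimal support $w$. If $\ker\delta$ contained a primitive vector supported in $w$, subtracting a multiple of it would shrink the support. So $w$ is independent.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $w\subset\Sigma$. The small deformations of $f$ that keep the nodes of $w$ form a smooth germ of codimension $|w|$ in $H^0(\OP_Q(4))\cong\CC^{55}$, with tangent space $H^0(\mathcal I_w(4))$. Its general member has no other singular points.
\end{lemma}

\begin{proof}
A nodal Fano threefold satisfies $H^2(M,T_M)=0$, see \cite[Proposition 4]{Na} and its proof. So the first order deformations of $M$ surject onto the space $\CC^\Sigma$ of first order deformations of the nodes. They all come from perturbing the two equations of $M$ in $\p(1^5,2)$. Terms containing $y$ vanish at the nodes, and a perturbation of $Q$ is undone by a coordinate change. Thus the evaluation $H^0(\OP_Q(4))\to\CC^\Sigma$ is surjective. It is the differential of the map that sends a deformation of $f$ to its critical values near the nodes, and the lemma follows.
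\end{proof}

Such a deformation does not change the classes $\delta_p$ for $p\in w$. So in studying an independent divisible set $w$ we may assume that $w=\Sigma$.

\subsection{The spinor tenfold}\label{sec:spinor}
We identify a matrix $g=(g_{ij})$ with the form
\[
\sum\tbinom3i\tbinom3j\,g_{ij}\,u_0^{3-i}u_1^i\,v_0^{3-j}v_1^j
\]
of bidegree $(3,3)$. The operations in Example \ref{ex:T} are transvectants, so $\Theta$ is invariant under $\mathrm{SL}_2\times\mathrm{SL}_2$. Conditions \eqref{eq:spinor} say that $g$ is a symplectic similitude. The half-spin representation of $\mathrm{Spin}_{10}$ restricts to $\mathrm{Spin}_5\times\mathrm{Spin}_5=\mathrm{Sp}_4\times\mathrm{Sp}_4$ as $\CC^4\otimes\CC^4$. The pure spinor of the diagonal in $\CC^5\oplus\CC^5$ is the tensor invariant under the diagonal $\mathrm{Sp}_4$, and its orbit is the ten-dimensional set \eqref{eq:spinor}. Hence $\mathbb S$ is the spinor tenfold.

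We use the following classical facts, see \cite{Ku}.
\begin{itemize}
\item $\mathbb S$ is cut out by ten quadrics. They define a $\mathrm{Spin}_{10}$-equivariant map from $\p^{15}\setminus\mathbb S$ onto an $8$-dimensional quadric. The closure of each fibre is a $\p^7$ that meets $\mathbb S$ in a smooth $6$-dimensional quadric.
\item The spaces $\p^3\subset\mathbb S$ form two families, of dimensions $13$ and $14$. Every smaller linear subspace of $\mathbb S$ lies in such a $\p^3$.
\end{itemize}
By the first fact $\mathcal P$ is fibred over the $8$-dimensional quadric. The fibre is the variety of conformal embeddings $\CC^5\to\CC^8$, which is homogeneous under $\mathrm{SO}_8\times\CC^*$ and has dimension $26$. So $\mathcal P$ is irreducible of dimension $34$.

For $3\times3$ matrices put $A\times A'=\adj(A+A')-\adj A-\adj A'$. Note that $1\times A=\operatorname{tr}A-A$.

\begin{lemma}\label{lem:matrix}
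Let $A_1,A_2,A_3$ be $3\times3$ matrices over a field containing $\CC$, with $1\times A_3=A_1\times A_2$. Then the form $g=\det(u_0v_0+A_1u_0v_1+A_2u_1v_0+A_3u_1v_1)$ defines a point of $\mathbb S$, and
\[
\Theta(g)=-\tfrac49\det(A_1A_2-A_2A_1)^2 .
\]
\end{lemma}

\begin{proof}
The relation expresses $A_3$ polynomially through $A_1$ and $A_2$. So we may assume that $A_1$ and $A_2=(c_{jk})$ are general and that $A_1$ is diagonal. Write the matrix under the determinant as $u_0\operatorname{diag}(l_0,l_1,l_2)+u_1(m_{jk})$, where $l_j$ and $m_{jk}$ are linear forms in $v$. The relation says that for $\{i,j,k\}=\{0,1,2\}$
\[
m_{jk}=c_{jk}l_i,\qquad l_j\wedge m_{kk}+l_k\wedge m_{jj}=0 .
\]
Put $p_i=c_{jk}c_{kj}$, $P=c_{01}c_{12}c_{20}$, $P'=c_{10}c_{21}c_{02}$ and $\Delta=(l_0\wedge l_1)(l_1\wedge l_2)(l_2\wedge l_0)$. The required identity reads $\Theta(g)=-\frac49\Delta^2(P-P')^2$.

In this form the identity and the relation are preserved by rescaling rows and by linear changes of $v$. So we may take $l_j=\eta^jv_0+\eta^{-j}v_1$, where $\eta$ is a primitive cube root of unity, and then $\Delta^2=-27$. The diagonal entries are
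\[
m_{jj}=a(\eta^{-j}v_0-2v_1)+b(\eta^jv_1-2v_0)+c\,l_j
\]
for some $a,b,c$, and a substitution in $u$ makes $c=0$. Now
\[
g=\prod_j(u_0l_j+u_1m_{jj})-u_1^2\sum_jp_jl_j^2(u_0l_j+u_1m_{jj})+u_1^3(P+P')\,l_0l_1l_2 .
\]
Put $\pi_k=\frac13\sum_j\eta^{jk}p_j$, $z_0=2ab-\pi_0$, $z_1=a^2-\pi_1$, $z_2=b^2-\pi_2$ and $s=P+P'-2a^3-2b^3$. The rows of $g$ are
\begin{gather*}
g_0=(1,0,0,1),\qquad g_1=(0,b,a,0),\qquad g_2=(z_0,z_1,z_2,z_0),\\
g_3=(s+3az_1-6bz_2,\ -3bz_0,\ -3az_0,\ s+3bz_2-6az_1).
\end{gather*}
They satisfy \eqref{eq:spinor}, with $[g_0,g_3]=9(bz_2-az_1)$. Substituting them into $\Theta$ and expanding gives
\[
\Theta(g)=12\big((P+P')^2-4(\pi_0^3+\pi_1^3+\pi_2^3-3\pi_0\pi_1\pi_2)\big).
\]
The cubic in the $\pi_k$ equals $p_0p_1p_2=PP'$. Hence $\Theta(g)=12(P-P')^2$, as required.
\end{proof}

\section{The number of nodes in a divisible set}\label{sec:number}

This section is devoted to the following assertion.

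\begin{proposition}\label{prop:number}
Let $w$ be an independent $m$-divisible set of nodes.
\begin{enumerate}
\item The number $m$ is not a prime greater than $3$.
\item If $m=2$, then $|w|\geqslant20$. If $m\in\{4,6,9\}$, then $|w|\geqslant28$.
\item If $m=3$, then $|w|=27$.
\end{enumerate}
\end{proposition}

By Lemma \ref{lem:smooth} we assume that $w=\Sigma$, so $M$ is $\QQ$-factorial and $n\leqslant30$. Fix $\gamma\in H^2(M^\circ,\ZZ/m)$ whose image in $(\ZZ/m)^\Sigma$ has order $m$ and support $\Sigma$.

\subsection{A pencil of K3 surfaces}
Take a general pencil in $|H|$, with base curve $\Gamma\subset M$. Let $\varphi\colon N\to\p^1$ be the blow-up of $\widetilde M$ along $\Gamma$, and let $F$ be the class of a fibre. Then $K_N=E-F$, so $\varphi_*\omega_{N/\p^1}=\OP(1)$. The classes $H$, $F$, $E_p$ form a basis of $H^2(N,\QQ)$. Contracting each $E_p$ along one ruling onto a curve $C_p$ gives a smooth algebraic space $N^+$, to which $\gamma$ extends.

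Let $X_t$ be the minimal resolution of the member over $t\in\p^1$; it is a K3 surface. The singular members are of three types:
\begin{enumerate}
\item[(a)] $104-2n$ members with one node, from hyperplanes tangent to $B$;
\item[(b)] two members with two nodes exchanged by $\iota$, from hyperplanes tangent to $Q$;
\item[(c)] $n$ members through the points of $\Sigma$; over these $N^+\to\p^1$ is smooth.
\end{enumerate}
The number in (a) is the class of $B$. It follows from $e(\widetilde B)=64$, since the hyperplane sections of $B$ have degree $8$ and genus $9$.

Fix a general member $S$. It is a double cover of $\p^1\times\p^1$, and the rulings give classes $e_1,e_2$ that span the $\iota$-invariant lattice $U(2)$. Its orthogonal complement $\Lambda\subset H^2(S,\ZZ)$ has signature $(2,18)$ and the same discriminant form as $D_8$. Let $I\subset\Lambda^\vee$ be the union of $\Lambda$ and the unique coset of vectors of odd square; it is an integral lattice.

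A member of type (a) has a vanishing cycle $\sigma\in\Lambda$. A member of type (b) has orthogonal vanishing cycles $\sigma_1$ and $\sigma_2=\iota\sigma_1$. Their sum is invariant, is orthogonal to $H$, and has square $-4$, so it equals $\pm(e_1-e_2)$. Thus $r_0=(\sigma_1-\sigma_2)/2$ lies in $I$ and $r_0^2=-1$. Also $(\sigma_1,e_1)=\pm1$, whence $H^\perp=\Lambda+\ZZ\sigma_1$. The monodromy group acts on $\Lambda$ through the reflections in the vectors $\sigma$ and $r_0$.

\begin{lemma}\label{lem:beta}
\textup{(1)} For very general $t$ the Picard group of $X_t$ is spanned by $e_1$ and $e_2$.

\textup{(2)} There is $\beta\in I$ that is non-zero in $\Lambda^\vee/\ell\Lambda^\vee$ for every prime $\ell\mid m$, and such that $(\beta,\sigma)$ and $(\beta,r_0)$ are divisible by $m$ for all $\sigma$ and $r_0$ as above.
\end{lemma}

\begin{proof}
The algebraic classes in $\Lambda\otimes\QQ$ on a very general member form a subspace preserved by monodromy. It contains no $\sigma$ or $r_0$, because an algebraic $(-2)$-class cannot be orthogonal to an ample class. So it is orthogonal to all of them and is fixed pointwise. By the invariant cycle theorem it comes from $H^2(N,\QQ)$, hence it is zero.

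The class $\gamma|_S$ vanishes on the vanishing cycles of types (a) and (b). So it has an integral lift with equal degrees on $e_1$ and $e_2$. The projection $\beta$ of this lift to $\Lambda^\vee$ lies in $I$ and has the required divisibility. Suppose that $\beta\in\ell\Lambda^\vee$. Then $\gamma|_S$ modulo $\ell$ vanishes on $\Lambda+\ZZ\sigma_1=H^\perp$, so it is a multiple of $H$. But $H^2(M^\circ,\ZZ/\ell)\to H^2(S,\ZZ/\ell)$ is injective by the Lefschetz theorem \cite[II.1.2]{GM}. This contradicts the choice of $\gamma$.
\end{proof}

Let $\omega\in\Lambda\otimes\CC$ be the period of a local generator of $\varphi_*\omega_{N/\p^1}$. At members of type (a) and (b) it is holomorphic in the square root of a local parameter, and elsewhere it is holomorphic. Its value at $t$ is the period of $X_t$. So for non-zero $r\in\Lambda\otimes\QQ$ the order $\ord_t(r,\omega)\in\frac12\ZZ_{\geqslant0}$ is defined.

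\subsection{The Borcherds form}
Let $L$ be an even unimodular lattice of signature $(2,26)$; its vectors of square $-2$ are called roots. The Borcherds form is a modular form of weight $12$ and character $\det$ for $\mathrm O^+(L)$. Its divisor is the sum of the hyperplanes orthogonal to roots, each with multiplicity one \cite{Bo}, \cite[Section 2]{BKPS}.

Let $\varepsilon_1,\dots,\varepsilon_8$ be the standard basis of $\ZZ^8\supset D_8$. For $b\in\ZZ^7\subset\ZZ^8$, let $R(b)$ be the number of vectors $\pm\varepsilon_i\pm\varepsilon_j$ with $i<j\leqslant7$ whose product with $b$ is divisible by $m$.

\begin{lemma}\label{lem:ineq}
If $|b|^2\equiv\beta^2$ modulo $m\cdot\gcd(2,m)$, then $n\geqslant42-R(b)/2$.
\end{lemma}

\begin{proof}
Adding $mr_0$ to $\beta$ if necessary, we get the congruence modulo $2m$. Adding a suitable vector of $m\Lambda$, we get it modulo $2m^2$. Glue $\Lambda$ and $D_8(-1)$ into an even unimodular lattice $L_0$. It contains $z=(\beta,b)$, and $z^2\in2m^2\ZZ$. Therefore
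\[
L=\{x\in L_0\mid(x,z)\in m\ZZ\}+\ZZ\cdot z/m
\]
is again even and unimodular. By Lemma \ref{lem:beta}(2), its intersection with $D_8\otimes\QQ$ is $\{x\in D_8\mid(x,b)\in m\ZZ\}$. This intersection has $R(b)+4\zeta$ roots, where $\zeta$ is the number of $i\leqslant7$ with $m\mid b_i$.

Divide the Borcherds form of $L$ by the linear forms given by these roots, one from each pair $\pm\rho$, and restrict to $\Lambda\otimes\CC$. We get a form $\Psi$ of weight $12+R(b)/2+2\zeta$. The reflections of $\Lambda$ in $\sigma$ and $r_0$ are induced by the reflection of $L$ in $\sigma$ and by the product of its reflections in $(r_0,\pm\varepsilon_8)$. So monodromy changes $\Psi$ at most by a sign, and $\Psi^2$ defines a section of a power of $\varphi_*\omega_{N/\p^1}=\OP(1)$. It is non-zero by Lemma \ref{lem:beta}(1). Counting zeros gives
\begin{equation}\label{eq:zeros}
12+\tfrac12R(b)+2\zeta=\sum_{t\in\p^1}\ \sum_{\pm\rho}\ord_t(\rho,\omega),
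\end{equation}
where $\pm\rho$ runs over the pairs of roots of $L$ outside $D_8\otimes\QQ$.

At a member of type (a) the root $\sigma$ contributes at least $\frac12$. At a member of type (b) so does each of the $2\zeta+2$ roots $(r_0,\pm\varepsilon_i)$ with $i\leqslant8$ and $m\mid b_i$. In total these give at least $54-n+2\zeta$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop:number}(1)} and \textup{(2)}]
In each case below the listed vectors realise all residues of $|b|^2$. Exponents denote repeated entries.
\begin{itemize}
\item For a prime $m\geqslant5$ take $b=(0,1,1,2,2,b_6,b_7)$. Then $R(b)\leqslant16$, so $n\geqslant34$, which is impossible.
\item For $m=2$ take $b=(1^k,0^{7-k})$ with $2\leqslant k\leqslant5$. Then $R(b)\leqslant44$.
\item For $m=3$ take $b=(1^k,0^{7-k})$ with $k=3,4,5$. Then $R(b)=30,24,24$ respectively.
\item For $m=4$ take $b=(1^j,2^k,0^{7-j-k})$, where $(j,k)$ is one of $(2,2)$, $(2,3)$, $(3,1)$, $(3,2)$, $(4,1)$, $(4,2)$, $(5,0)$, $(5,1)$. Then $R(b)\leqslant24$.
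\item For $m=6$ or $9$ take the vectors congruent modulo $3$ to those listed for $m=3$ and such that $b_1\not\equiv b_2$ modulo $m$. Then $R(b)\leqslant28$.
\end{itemize}
It remains to apply Lemma \ref{lem:ineq}.
\end{proof}

\subsection{The case $m=3$}\label{sec:m3}
The involution acts by $-1$ on the second cohomology of each link. So we may replace $\gamma$ by its anti-invariant part, and take for $\beta$ a lift of $\gamma|_S$ to $\Lambda$. The next lemma completes the proof of Proposition \ref{prop:number}.

\begin{lemma}\label{lem:27}
One has $n=27$ and $\beta^2\equiv0\pmod 6$. No vector $r\in\pm\beta/3+\Lambda^\vee$ with $r^2>-2$ is algebraic on any of the surfaces $X_t$.
\end{lemma}

\begin{proof}
Extend $\gamma$ to an anti-invariant class on $\widetilde M$. It vanishes on the fixed surface $\widetilde B\sim2H-E$, and its restriction to $E_p$ is $\pm(1,-1)$. Hence $0=\gamma^2\cdot(2H-E)=2\beta^2+2n$ in $\ZZ/3$. If $3\nmid\beta^2$, then Lemma \ref{lem:ineq} with $R(b)=24$ gives $n=30$, contradicting this congruence. So $6\mid\beta^2$ and $3\mid n$, and Lemma \ref{lem:ineq} gives $n\in\{27,30\}$.

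We now evaluate \eqref{eq:zeros} exactly. The formula also holds for $L=L_0$, with $R=84$ and $\zeta=7$. In that case the left side exceeds the bound $54-n+2\zeta$ by $n$, while each of the roots $C_p$ contributes at least $1$ at its member of type (c). So all the estimates are equalities, and no other root of $L_0$ contributes.

Return to the lattice $L$ built from $b$. It does not contain $C_p$, since $(\beta,C_p)\not\equiv0\pmod3$. So $n-42+R(b)/2$ is the total contribution of the roots of $L$ outside $L_0$. Up to sign these are the vectors $\rho=(r,\kappa)$ with
\[
r\in\beta/3+\Lambda^\vee,\qquad \kappa\in b/3+D_8^\vee,\qquad 3\rho\in L_0,\qquad r^2-|\kappa|^2=-2 .
\]
Such a root can contribute only if $r^2=-j/3$ with $1\leqslant j\leqslant5$; here $j$ is even if $3r\notin I$. Let $N_j$ be the sum of $\ord_t(r,\omega)$ over all $t$ and all $r\in\beta/3+\Lambda^\vee$ with $r^2=-j/3$ and $3r\in I$. Define $N_j'$ in the same way with $3r\notin I$. These numbers do not depend on $b$. They are integers, because the local products $\prod_r(r,\omega)$ are invariant under local monodromy. Counting the vectors $\kappa$ for $b=(1^3,0^4)$ and for $b=(1^6,0)$, both with $R(b)=30$, we obtain
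\begin{align*}
n-27&=30N_1+11N_2+3N_3+3N_4+N_5+16N_2',\\
n-27&=24N_1+15N_2+6N_3+N_4+12N_2'+2N_4'.
\end{align*}
If $n=27$, then all these numbers vanish, which is the last assertion.

Suppose that $n=30$. The two relations force $N_4=1$. The local products that define $N_4$ make sense on $|H|\cong\p^4$ outside a subset of codimension $2$. They define an effective divisor $Z$, which extends to $\p^4$ by the Remmert--Stein theorem and has degree $1$. So $Z$ is a hyperplane; in particular it is not the dual variety of $B$ or of $Q$. Hence the minimal resolution of a general member of $Z$ carries exactly one algebraic vector $r$ of the kind counted by $N_4$.

This vector is invariant under the monodromy of $Z$, so a multiple of it is cut out by a divisor on the total space of the linear system $Z$. Away from finitely many base points, this total space is a $\p^2$-bundle over $M$. Since $\operatorname{Cl}(M)\otimes\QQ=\QQ H$ and $r\perp H$, the class $r$ is supported on exceptional curves. So $Z$ consists of the members through a node $p$, and $r=kC_p$ with $k\in\QQ$. Then $2k^2=4/3$, which is impossible.
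\end{proof}

\section{$3$-divisible sets of $27$ nodes}\label{sec:27}

In this section $\Sigma$ is an independent $3$-divisible set, and we keep the notation of Section \ref{sec:m3}.

\subsection{A twisted bundle of rank $3$}
By a twisted sheaf on $X_t$ we mean a sheaf of weight one on the $\mu_3$-gerbe with class $\gamma$. It has a Mukai vector $v\in H^*(X_t,\QQ)$. With a suitable sign convention $e^{\beta/3}v$ is integral. A simple sheaf has $v^2\geqslant-2$. Conversely, an algebraic vector of positive rank with $e^{\beta/3}v$ integral and $v^2=-2$ is the Mukai vector of a sheaf that is stable for a given general polarization \cite[Theorem 3.16]{Yo}. Since $6\mid\beta^2$, this applies to $v=(3,H,1)$.

\begin{lemma}\label{lem:Vt}
On each $X_t$ there is a unique twisted vector bundle $V_t$ with Mukai vector $(3,H,1)$ that is slope stable with respect to $H$. One has $H^*(\End_0V_t)=0$. On each $(-2)$-curve $C$ with $H\cdot C=0$, the degrees of the summands of $V_t|_C$ differ by at most $1$.
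\end{lemma}

\begin{proof}
Taking a polarization in a chamber whose closure contains $H$, we get a torsion free sheaf $V$ that is slope semistable for $H$. Suppose it is not slope stable. Let its stable factors have ranks $k_i$ and Mukai vectors $v_i$, and put $\xi_i=c_1(v_i)/k_i-H/3\in H^\perp$. Then
\[
-\frac23=\sum\frac{v_i^2}{k_i}-\sum k_i\xi_i^2\geqslant-\sum\frac2{k_i}-\sum k_i\xi_i^2 .
\]
If $k_i=1$, the projection of $\xi_i$ to $\Lambda\otimes\QQ$ lies in $-\beta/3+\Lambda^\vee$, so $\xi_i^2\leqslant-2$ by Lemma \ref{lem:27}. The right side is therefore at least $0$ for ranks $(1,1,1)$, and at least $-3+\frac32\cdot2=0$ for ranks $(1,2)$. This contradiction proves stability.

The double dual of $V$ is simple, so comparing Mukai squares shows that $V$ is locally free. The equality $\chi(V,V)=2$ gives the vanishing of $H^*(\End_0V)$ and the uniqueness. An endomorphism of $V$ with poles along $C$ has constant eigenvalues, so it is scalar by stability. Hence $H^2(\End_0V(-C))=0$, and so $H^1(\End_0V|_C)=0$. This is the last assertion.
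\end{proof}

At a member of type (c) the degrees of $V_t$ on $C_p$ are thus $\pm(\frac13,\frac13,-\frac23)$. Contracting the other ruling of $E_p$ changes the sign of $\gamma\cdot C_p$, so we can choose $N^+$ to make all these signs positive. At members of type (a) and (b) the bundle $V_t$ is trivial on the exceptional curves, so it descends to the singular fibre.

Each fibre of $N^+\to\p^1$ now carries a $\p^2$-bundle $\p(V_t)$. As $H^*(\End_0V_t)=0$, it extends to the formal neighbourhood of the fibre. On the geometric generic fibre the Brauer class of $\gamma$ has order $3$ by Lemma \ref{lem:beta}, so every twisted bundle of rank $3$ is stable there. The bundle $\p(V_t)$ on that fibre is unique and has no automorphisms. Hence it descends to the generic fibre, spreads out over an open subset of $\p^1$, and glues with the formal extensions at the remaining points.

Pulling back, we get a $\p^2$-bundle $\p(V)$ on $N$. It induces $\p(V_t)$ on each $X_t$ and $\p(\OP^{\oplus2}\oplus\OP(-1,0))$ on each $E_p$. Write
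\[
\ch(V)\,e^{-c_1(V)/3}=3+u+u',\qquad u\in H^4(N,\QQ),\quad u'\in H^6(N,\QQ).
\]
Then $u\cdot F=-\frac83$ and $u\cdot E_p=0$. The exceptional divisor $\Gamma\times\p^1$ has class $H-F$. Put $\nu=-u\cdot(H-F)$.

\begin{lemma}\label{lem:nu}
One has $\nu\geqslant0$.
\end{lemma}

\begin{proof}
Let $t$ be very general, and consider a quotient bundle of $V_t|_\Gamma$ of rank $k\leqslant2$ and degree $d$. The kernel of the map from $V_t$ onto it is a torsion free twisted sheaf of rank $3$, hence simple. Its Mukai square is $-2-20k+6d+4k^2$. So $d/k\geqslant2>\frac43$, and $V_t|_\Gamma$ is stable. The discriminant of $V$ on $\Gamma\times\p^1$ equals $6\nu$. If it were negative, Bogomolov's theorem \cite[Theorem 7.3.3]{HL} would give a subsheaf whose slope minus that of $V$ lies in the positive cone. This subsheaf would destabilize $V_t|_\Gamma$.
\end{proof}

\subsection{Hermitian forms}
The quotient $\widehat Q=N/\iota$ is the blow-up of $Q$ in $\Sigma$ and in a conic, so $H^2(\widehat Q,\OP^*)=0$ in the analytic topology. Choose transition matrices $\psi_{ij}$ for $\p(V)$ on the preimage of a fine cover of $\widehat Q$. They satisfy the cocycle condition up to a scalar $2$-cocycle, whose norm on $\widehat Q$ is a coboundary. So for suitable invariant units $\theta_{ij}$ the rule
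\[
A_i=\theta_{ij}\,\psi_{ij}\,A_j\,(\iota^*\psi_{ij})^T
\]
defines a vector bundle $\G_2$ of $3\times3$ matrices on $N$. It is a twist of $V\otimes\iota^*V$, and $\iota$ acts on it by $A\mapsto(\iota^*A)^T$. Superscripts $\pm$ denote eigenspaces of $\iota$.

We are free to twist $\G_2$ by $H$, $F$ and $E_p$, which come from $\widehat Q$. So we can arrange that it restricts to $V_t\otimes\iota^*V_t$ on a general fibre, and to $(\OP^{\oplus2}\oplus\OP(-1,0))\otimes(\OP^{\oplus2}\oplus\OP(0,-1))$ on each $E_p$. Put $\G_1=\G_2^\vee(H+E)$ and $D_i=c_1(\G_i)/9$. Then for some $a\in\frac13\ZZ$
\[
D_1=\tfrac13H-aF+\tfrac23E,\qquad D_2=\tfrac23H+aF+\tfrac13E .
\]
The determinant is an equivariant cubic map $\G_i\to\OP_N(3D_i)$. A non-zero section of $\G_i$ on a very general fibre has non-zero determinant, because there every twisted sheaf has rank divisible by $3$.

\begin{proposition}\label{prop:W}
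The number $a$ is an integer. After twisting by $F$ to make $a=0$, one has $h^0(N,\G_1)^+\geqslant4$.
\end{proposition}

\begin{proof}
We first compute Euler characteristics. One has $\ch\G_i=e^{D_i}(9+6u+(-1)^i6u')$ and
\[
\chi(jH+cF+kE)=\tfrac13j(j+1)(2j+1)+2j+1+c(2+2j^2)+\tfrac n6k(k-1)(2k-1).
\]
So the Riemann--Roch formula gives
\[
\chi(\G_1)+\chi(\G_2)=46+6a+6u\cdot(H+F)=14+6a-6\nu .
\]
The fixed surface $\widehat B\sim2H-E$ has canonical class $2H-F$ and $\chi(\OP_{\widehat B})=6$. On it $H^2=HF=8$, $F^2=0$ and $E^2=-2n$. The eigenbundles of $\G_i|_{\widehat B}$ consist of the symmetric and the skew matrices. Write $D_i=jH+cF+kE$, so that $k(1-k)=\frac29$. The holomorphic Lefschetz formula gives
\begin{align*}
\chi^+(\G_i)-\chi^-(\G_i)&=\frac12\int_{\widehat B}e^{D_i}(3+4u)\Big(1+\frac{F-E}2+2[\mathrm{pt}]\Big)\\
&=6j^2+6j+3+12jc+\frac n3+4u\cdot H .
\end{align*}
As $n=27$, this equals $4-4a-4\nu$ for $\G_1$ and $8+8a-4\nu$ for $\G_2$. Therefore
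\begin{equation}\label{eq:chi}
\chi^-(\G_1)+\chi^-(\G_2)=1+a+\nu .
\end{equation}
The same two formulas on a smooth fibre give $(\chi^+,\chi^-)=(4,0)$ for $\G_1$ and $(9,1)$ for $\G_2$.

Next, $R^2\varphi_*\G_i=0$. By duality it suffices to see that $\G_i^\vee(E)$ has no sections on any fibre. A section vanishes on $X_t$, since there it is a map from a stable bundle to a stable bundle of smaller slope. On a component $E_p$ it is then a section of $\G_i^\vee|_{E_p}\otimes\OP(-2,-2)$, and all summands of this bundle are negative.

On a very general fibre the determinant has no non-trivial zeros. So the dimension of $H^0(X_t,\G_i)^\pm$ is at most that of $H^0(X_t,\OP(iH))^\pm$. These dimensions are $(4,0)$ for $i=1$ and $(9,1)$ for $i=2$. Comparing with the Euler characteristics, we get equalities and $H^1(X_t,\G_i)=0$.

Thus the sheaves $R^1\varphi_*\G_i$ are torsion, $(\varphi_*\G_1)^-=0$, and $(\varphi_*\G_2)^-$ is a line bundle. The determinant embeds its cube into $(\varphi_*\OP_N(3D_2))^-=y\cdot\OP(3a)$. Hence $\chi^-(\G_1)\leqslant0$ and $\chi^-(\G_2)\leqslant a+1$. By \eqref{eq:chi} and Lemma \ref{lem:nu}, both are equalities and $\nu=0$. In particular $a\in\ZZ$. For $a=0$ we get $\chi^+(\G_1)=4$. Since $H^2(N,\G_1)=0$ by the Leray spectral sequence, the proposition follows.
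\end{proof}

\subsection{The equation of the branch surface}
Take $a=0$ and fix a four-dimensional subspace $W\subset H^0(N,\G_1)^+$. The determinant of a non-zero element of $W$ is a non-zero linear form on $\p^4$. For non-zero $A_0\in W$, the space $A_0^{-1}W$ lies in a central simple algebra of degree $3$ over $\CC(M)$. Its elements are fixed by the anti-involution $A\mapsto A_0^{-1}(\iota^*A)^TA_0$, which acts on the centre as $\iota^*$. We write $A_i'=A_0^{-1}A_i$.

\begin{lemma}\label{lem:noncomm}
If $A_0,A_1,A_2\in W$ are linearly independent, then $A_1'$ and $A_2'$ do not commute.
\end{lemma}

\begin{proof}
The plane cubics $\{\det(s_0A_0+s_1A_1+s_2A_2)(x)=0\}$, for $x\in\p^4$, form a linear system without base points. If $A_1'$ and $A_2'$ commute, then for general $x\in Q$ this cubic is a union of three lines.

Each point $s\in\p^2$ defines a hyperplane in $\p^4$. It contains a one-dimensional subfamily of the three-dimensional family of lines in $Q$. So a general line in $Q$ gives a pencil of cubics with finite base locus. By Bertini's theorem this pencil is composed with a pencil of lines. Hence for general $x\in Q$ the cubic consists of three distinct concurrent lines, and their common point is constant along general lines in $Q$. It is therefore constant on $Q$, so it is a base point. This is a contradiction.
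\end{proof}

\begin{lemma}\label{lem:equation}
There is a linear map $g\colon\CC^5\to\CC^{16}$ that sends the cone over $Q$ to the cone over $\mathbb S$ and satisfies $f=\Theta(g)$ on $Q$. Its restriction to a general hyperplane has finite stabilizer in $\mathrm{SL}_2\times\mathrm{SL}_2$.
\end{lemma}

\begin{proof}
The matrix of cofactors defines a linear map $S^2W\to H^0(N,\G_2(E))^+$. The determinant of a non-zero element of the target is a non-zero section of $\OP_Q(2)$, so it is not divisible by the cube of a linear form. Hence the target injects into $H^0(X_t,\G_2)^+\cong\CC^9$ for very general $t$. As $\dim S^2W=10$, the map has a non-zero kernel. According to the rank of an element of the kernel, a suitable basis of $W$ satisfies one of the relations
\[
A_0\times A_0=0,\qquad A_0\times A_1=0,\qquad A_0\times A_2=A_1\times A_1,\qquad A_0\times A_3=A_1\times A_2 .
\]
The first contradicts $\det A_0\neq0$. The second makes $A_1'$ central, and the third gives $\operatorname{tr}A_2'-A_2'=2\adj A_1'$. Both contradict Lemma \ref{lem:noncomm}. So the last relation holds. Put
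\[
g=\det(A_0u_0v_0+A_1u_0v_1+A_2u_1v_0+A_3u_1v_1).
\]
The coefficients of $g$ are linear forms on $\CC^5$. By Lemma \ref{lem:matrix}, $g$ sends the cone over $Q$ to the cone over $\mathbb S$, and
\[
\Theta(g)=-\tfrac49\tau^2,\qquad \tau=(\det A_0)^2\det(A_1'A_2'-A_2'A_1').
\]
The algebra is a division algebra, so $\tau\ne0$ by Lemma \ref{lem:noncomm}. The anti-involution changes the sign of the commutator, so $\iota^*\tau=-\tau$. Thus $\tau/y\in\CC(Q)$, and $\Theta(g)/f$ is the square of a rational function on $Q$. Since $B$ is reduced, this function has no poles and is constant. After rescaling $g$ we get $f=\Theta(g)$.

A general hyperplane is not of the form $\{\det A=0\}$ with $A\in W$. So the curves $g(x)$, for $x$ in such a hyperplane, have no common point on $\p^1\times\p^1$. They define a finite morphism, whose fibres are preserved by the stabilizer. Hence the stabilizer is finite.
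\end{proof}

Let $\mathcal Z\subset H^0(\OP_Q(4))$ be the set of equations of nodal surfaces whose singular locus is an independent $3$-divisible set. It is a union of components of the smooth locus of $27$-nodal equations. By Lemma \ref{lem:smooth} each component has dimension $28$.

\begin{proposition}\label{prop:T}
If $\mathcal Z$ is non-empty, then its closure equals the closure of $\{\Theta(g)|_Q\mid g\in\mathcal P\}$.
\end{proposition}

\begin{proof}
Let $f$ be general in a component of $\mathcal Z$, and let $g$ be as in Lemma \ref{lem:equation}. Suppose that $g\notin\mathcal P$. Then all of $g(\CC^5)$ lies in the cone over $\mathbb S$. Indeed, if $g$ is not injective, then the cone over $Q$ has dense image in $g(\CC^5)$; if $g$ is injective, we use that $\mathbb S$ is cut out by quadrics.

The linear maps from $\CC^4$ into the cone over $\mathbb S$ depend on at most $14+16=30$ parameters. Those with finite stabilizer in $\mathrm{SL}_2\times\mathrm{SL}_2$ give a family of quartics $\Theta(g)$ of dimension at most $24$. So the restriction of $f$ to a general hyperplane section lies in a fixed proper closed subset of $H^0(\p^1\times\p^1,\OP(4,4))\cong\CC^{25}$. But $H^1(\mathcal I_\Sigma(3))=0$, so the tangent space $H^0(\mathcal I_\Sigma(4))$ of $\mathcal Z$ surjects onto this $\CC^{25}$. This contradicts the generality of $f$.

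Hence $g\in\mathcal P$. The variety $\mathcal P$ is irreducible of dimension $34$, and the stabilizer of $g$ is finite. So the image of $\mathcal P$ in $H^0(\OP_Q(4))$ is irreducible of dimension at most $28$. Its closure contains every component of $\mathcal Z$, and the proposition follows.
\end{proof}

\section{Existence of $3$-divisible sets}\label{sec:exist}

We obtain a point of $\mathcal Z$ by smoothing $13$ nodes of a surface with $40$ nodes. Complete intersections of a quadric and a quartic with $40$ nodes are known, see \cite{Mi} and \cite{CMR}. What we need is the list of relations among the vanishing cycles for one of them.

\begin{proposition}\label{prop:exist}
The set $\mathcal Z$ is non-empty.
\end{proposition}

\begin{proof}
Take a smooth quadric surface $\{\phi=0\}\subset\p^3$ and five points $P_0,\dots,P_4$ on it, no four coplanar and no two on a common ruling. Scale the equations $z_i$ of the tangent planes at the $P_i$ so that $\sum z_i=0$. The substitution $z_i=x_i^2$ defines a finite map from $Q=\{\sum x_i^2=0\}$ to $\p^3$. Let $f$ be the pull-back of $\phi$. The five planes cut the quadric surface in ten distinct rulings. So $B$ has eight nodes over each $P_i$ and is smooth elsewhere.

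No non-zero section of $\OP_Q(3)$ vanishes on $\Sigma$. It is enough to check this for eigenvectors of the sign changes of the $x_i$. These are the monomials $x_ix_jx_k$ with distinct indices, and the products $x_i\,l(z)$ with $l$ linear. The former do not vanish over the other two points. The latter vanish on $\Sigma$ only if $l$ vanishes at four of the points, that is, if $l=0$. So $\rk\ker\delta=10$ by Lemma \ref{lem:top}(2).

For $i\ne j$ we can write $\phi=\lambda^2z_iz_j-ll'$. Here $\lambda\neq0$, and $l,l'$ define the tangent planes at the two points where a ruling through $P_i$ meets a ruling through $P_j$. The equation of $M$ becomes
\[
(y-\lambda x_ix_j)(y+\lambda x_ix_j)=-ll' .
\]
The divisor $\{y-\lambda x_ix_j=l=0\}$ generates the local class group at the $16$ nodes over $P_i$ and $P_j$, and it misses the other nodes. By \eqref{eq:top} it gives a vector $v_{ij}\in\ker\delta$ with entries $\pm1$ at these $16$ nodes and $0$ elsewhere. Changing the sign of $x_i$ or $x_j$ multiplies $v_{ij}$ by $-1$, and the other sign changes fix it.

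Hence the ten vectors $v_{ij}$, indexed by unordered pairs, form a basis of $\ker\delta\otimes\QQ$. Moreover, the entries of $\sum c_{ij}v_{ij}$ at the nodes over $P_i$ are the eight sums $\sum_{j\neq i}\pm c_{ij}$, taken up to overall sign.

Take $c_{34}=0$ and all other $c_{ij}=1$. Up to signs, the entries are
\[
(4,2,2,2,2,0,0,0)\ \text{ over }P_0,P_1,P_2,\qquad (3,3,1,1,1,1,1,1)\ \text{ over }P_3,P_4 .
\]
Reducing modulo $3$ we get a $3$-divisible set $w$ of $27$ nodes.

Suppose that a vector $\sum c_{ij}v_{ij}$ vanishes at the $13$ nodes outside $w$. For $i\leqslant2$, the three conditions over $P_i$ say that the four numbers $c_{ij}$ are equal. So all $c_{ij}$ other than $c_{34}$ have a common value $c$. The conditions over $P_3$ are $3c\pm c_{34}=0$, so the vector is zero. Thus $w$ is independent, and Lemma \ref{lem:smooth} gives a point of $\mathcal Z$.
\end{proof}

\section{Proofs of Theorem \ref{thm:sets} and Corollary \ref{cor:main}}\label{sec:proofs}

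We use the following results on even sets from \cite[Sections 2--4]{Kz}; they do not involve the group $T(M)$. The size of a minimal $\frac12$-even set is congruent to $4$ modulo $8$. Let $w$ be a minimal non-empty even set with $h^1(\mathcal I_w(3))=0$. If $w$ is $0$-even, then it has $20$ or $24$ nodes and $B$ is given by (E2) or (E3) respectively. If $w$ is $\frac12$-even and $|w|\leqslant20$, then $|w|=20$ and $B$ is given by (O2). Conversely, a general surface given by one of these three constructions is nodal, and its singular locus is such a set.

\begin{proof}[Proof of Theorem \textup{\ref{thm:sets}}]
The families are closed among nodal surfaces, so by Lemma \ref{lem:smooth} we may assume that $w=\Sigma$. By Proposition \ref{prop:number} we have $\ell\in\{2,3\}$. The case $\ell=3$, together with all assertions about (T), follows from Propositions \ref{prop:number}, \ref{prop:T} and \ref{prop:exist}.

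Let $\ell=2$. Every non-empty even subset of $w$ has at least $20$ nodes, and $|w|\leqslant30$. So $w$ is minimal. By the results just quoted, it remains to exclude a $\frac12$-even set of $28$ nodes. For such a set, let $D$ be a divisor on $\widetilde B$ such that $2D$ is equivalent to $3H$ minus the sum of the exceptional curves. Then $D^2=4$ and $D\cdot K_{\widetilde B}=12$, so $\chi(D)=2$ and $h^2(D)=0$. Two independent sections $s_1,s_2$ of $D$ give three independent cubics $s_1^2,s_1s_2,s_2^2$ through $w$. But independence of $w$ means that $h^0(\mathcal I_w(3))=2$, a contradiction.

Finally, the first three families are irreducible because they are parametrized by vector spaces.
\end{proof}

\begin{proof}[Proof of Corollary \textup{\ref{cor:main}}]
Assertion (1) follows from Lemma \ref{lem:top}(4) and Theorem \ref{thm:sets}.

If $B$ lies in one of the families, then it is a limit of general members. Their vanishing cycles are among those of $B$. So $B$ carries an $\ell$-divisible set of the size given in the table, and for $\ell=2$ of the same parity. If $M$ is $\QQ$-factorial, then $\ell$ divides $|T(M)|$ by Lemma \ref{lem:top}(1). This proves (2).

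Let $B$ be a general member of a family. Then $\Sigma$ is independent and $n\leqslant27$. By Proposition \ref{prop:number}, the group $T(M)\cong\ker(\delta\otimes\QQ/\ZZ)$ has no elements of order $4$, $6$ or $9$. So it is a non-zero elementary $\ell$-group. Suppose that it contains $(\ZZ/\ell)^2$. Each node lies in the supports of at most $\ell$ of the $\ell+1$ subgroups of order $\ell$ of that group. This gives $3\cdot20\leqslant2n$ for $\ell=2$ and $4\cdot27\leqslant3n$ for $\ell=3$, both false. Hence $T(M)\cong\ZZ/\ell$, and $\Sigma$ is the only divisible set on $B$.

The four families differ in the prime $\ell$, in the size of the set, or in its parity. A set cannot be both $0$-even and $\frac12$-even, because $H$ is primitive in $H^2(\widetilde B,\ZZ)$ by the Lefschetz theorem applied to a smoothing. So a general member of one family lies in no other.
\end{proof}

\end{document}
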